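\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4}
\allowdisplaybreaks

\begin{document}
\title{A reflectionless horizon: exact Hawking scattering in a fluid with polynomial dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the standard wave equation for sound in a dispersive fluid for a flow with one horizon and a uniform upstream region. The fluid starts from rest and its speed grows exponentially with distance. The squared frequency in the fluid frame is an even polynomial of any degree in the wave number. Dispersion need not be weak, and the coupling of left- and right-moving waves is retained. At every frequency where the fluid at rest carries one wave in each direction, a wave sent towards the horizon is not reflected at all, and the Hawking occupation number is exactly $(e^{2\pi p/\kappa}-1)^{-1}$. Here $p$ is the emitted wave number and $\kappa$ the surface gravity. All nine scattering probabilities follow from this number and one further parameter, which measures pair creation behind the horizon. For fourth-order dispersion we give this parameter and the waves in closed form. When the upstream fluid moves, an exact sum rule gives the spectrum in terms of the reflection probability. The earlier exact solution of this equation, by Busch and Parentani and by Philbin, required a linear flow, which has no uniform region.
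\end{abstract}

\maketitle

\section{Introduction}
An inhomogeneous flow can amplify the waves that it carries. Where the flow becomes faster than the waves it acts on them like a black-hole horizon, and its amplification of the vacuum is the analogue of Hawking radiation~\cite{haw74,unr81,bar05}. In a real fluid the wavelengths that take part are limited by dispersion. Much of what is known about the consequences comes from one model, the wave equation studied by Unruh~\cite{unr95} and by Corley and Jacobson~\cite{cor96}.

Dispersion raises the order of this equation. It also couples the waves that move left and right relative to the fluid, which are otherwise independent. The scattering has therefore been computed numerically~\cite{unr95,cor96,mac09}, or by approximations that need weak dispersion or a slowly varying flow~\cite{cor98,cou12,bel20,del26}. Sch\"utzhold and Unruh~\cite{sch08} treated general dispersion by altering the equation so that the two directions decouple. For a flow proportional to $1/x$, a saddle-point calculation then gives a temperature proportional to the product of the phase and group velocities. A contour-integral formula for other profiles, also based on saddle points, was developed in~\cite{leo12,mor19}.

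Exact results are few. Busch and Parentani~\cite{bus12} and Philbin~\cite{phi16} obtained the scattering coefficients for fourth-order dispersion in a linear flow; exact modes for a kinked linear flow appear already in~\cite{cor96}. The linear flow has two horizons and no uniform region into which the radiation can escape, and its spectrum does not fall to zero at high frequency. Trevisan, Belgiorno and Cacciatori~\cite{tre24} solved fourth-order models of a dielectric with a smooth step in refractive index. Their equations are linear in the profile and reduce to a generalized hypergeometric equation. The fluid equation is quadratic in the profile, and to our knowledge its scattering has been found exactly for no smooth flow with a horizon other than the linear one.

Here we solve the unaltered fluid equation in an exponential flow, which has a single horizon and is at rest far upstream. The dispersion relation is a polynomial of arbitrary degree. Although left- and right-movers are coupled, the reflection of waves from the horizon region vanishes identically. Philbin~\cite{phi16} suggested looking for flows that suppress scattering, in analogy with the reflectionless profiles of optics~\cite{hor15}, and this flow is an example. The absence of reflection leads to the whole matrix of scattering probabilities and to an elementary formula for the spectrum.

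Section~\ref{sec:wave} describes the equation and its modes. In section~\ref{sec:ksol} it becomes a difference equation in $k$-space, whose solutions we construct. Section~\ref{sec:sols} identifies the asymptotic waves in these solutions and collects their fluxes into one periodic function. The scattering is calculated in section~\ref{sec:scat}. The main result is (\ref{main}), the closed forms for fourth-order dispersion are (\ref{bessel}) and (\ref{chi}), and the sum rule for a moving upstream fluid is (\ref{sumrule}).

\section{Wave equation}\label{sec:wave}
In units where long waves have speed $1$ relative to the fluid, the wave equation is
\begin{equation}\label{wave}
(\partial_t+\partial_x v)(\partial_t+v\partial_x)\psi+F^2(-i\partial_x)\psi=0 .
\end{equation}
We write $F(k)=k\,c(k)$ and take $c^2(k)$ to be a real even polynomial that is positive for real $k$:
\begin{equation}\label{disp}
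c^2(k)=1+\dots+Kk^{2n-2},\qquad n\ge2,\quad K>0 .
\end{equation}
The case solved in~\cite{bus12,phi16} is $c^2=1+k^2/k_c^2$. The intermediate coefficients in (\ref{disp}) may be negative, so normal dispersion at long wavelengths is included.

The flow is
\begin{equation}\label{flow}
v(x)=v_0-e^{-\lambda x},\qquad |v_0|<1 .
\end{equation}
It has one black-hole horizon, where $v=-1$, with surface gravity $\kappa=\lambda(1+v_0)$. Our main concern is $v_0=0$. The effective metric is then the two-dimensional black hole of~\cite{cghs}, on which nondispersive fields were studied in~\cite{cou12b}. We set $\lambda=1$ except in final formulas, and put $\psi=e^{-i\omega t}\phi(x)$ with $\omega>0$.

Equation (\ref{wave}) conserves a norm, whose flux is independent of $x$ for monochromatic waves~\cite{rob12,phi16}. A locally plane wave of amplitude $a$ has a norm with the sign of $\omega-vk$, and its flux is
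\begin{equation}\label{flux}
J=|a|^2\,\partial_k\!\left[F^2(k)-(\omega-vk)^2\right].
\end{equation}
The fluxes of distinct asymptotic modes add.

Outside the horizon, as $x\to\infty$, the wave numbers are the $2n$ roots of
\begin{equation}
P(k)=F^2(k)-(\omega-v_0k)^2 .
\end{equation}
We assume that exactly two roots are real and that they are simple. This holds for \emph{all} $\omega>0$ if $|v_0|<\min F'(k)$, in particular for $c^2=1+k^2/k_c^2$. Since $P(0)<0$, the real roots have opposite signs. We call them $k_1<0$ (mode 1, incoming) and $k_4>0$ (mode 4, the outgoing Hawking wave). The other roots form $n-1$ complex-conjugate pairs.

Inside the horizon, as $x\to-\infty$, there are four propagating modes. Modes 2 and 3 have large positive and negative wave numbers, with $c(k)\simeq e^{-x}$, and move towards the horizon against the flow. Modes 5 and 6 have small wave numbers and are swept away from the horizon. They move left and right, respectively, relative to the fluid:
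\begin{align}
\phi_{5,6}&\simeq\exp\left(i\omega\int_{-\infty}^x\frac{dx'}{v\mp1}\right)\nonumber\\
&=1-i\omega e^{x}-\tfrac12\left[\omega^2+i\omega(v_0\mp1)\right]e^{2x}+\dots\label{low}
\end{align}
Their fluxes are $\mp2\omega$, and dispersion first affects them at order $e^{3x}$. Table~\ref{tab} lists the six modes.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{cllcc}
Mode & Region & Direction & Norm & Flux\\ \hline
1 & outside & incoming & $+$ & $-$\\
2 & inside, high $k$ & incoming & $+$ & $+$\\
3 & inside, high $k$ & incoming & $-$ & $-$\\
4 & outside & outgoing & $+$ & $+$\\
5 & inside, low $k$ & outgoing & $+$ & $-$\\
6 & inside, low $k$ & outgoing & $-$ & $+$
\end{tabular}
\end{ruledtabular}
\caption{The asymptotic modes and the signs of their norms and fluxes.}\label{tab}
\end{table}

The fluxes in any bounded solution obey
\begin{equation}\label{cons}
J_1+J_4=J_2+J_3+J_5+J_6 .
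\end{equation}
The difference of the two sides is a Hermitian form of signature $(3,3)$ in the six amplitudes. The amplitudes of bounded solutions therefore fill a space of dimension at most three. If three bounded solutions have independent incoming amplitudes, they determine a unique scattering matrix $S_{i,j}$, with $i=4,5,6$ and $j=1,2,3$. We normalize amplitudes to unit flux, so that $S^\dagger\eta S=\eta$ with $\eta=\mathrm{diag}(1,1,-1)$.

\section{Solution of the wave equation in $k$-space}\label{sec:ksol}
We split (\ref{wave}) into the pair
\begin{equation}\label{pair}
\Pi=(-i\omega+v\partial_x)\phi,\qquad(-i\omega+\partial_xv)\Pi=-F^2\phi .
\end{equation}
It is convenient to use the variable $s=-ik$ and to extract gamma functions from the Fourier transforms:
\begin{equation}\label{int}
\begin{pmatrix}\phi\\ \Pi\end{pmatrix}
=\int_{\mathcal C}\frac{ds}{2\pi i}\,\Gamma(s)\begin{pmatrix}Y_1(s)\\ sY_2(s)\end{pmatrix}e^{-sx}.
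\end{equation}
The contour runs upwards, to the right of the poles of $\Gamma(s)$ and to the left of the poles of $Y=(Y_1,Y_2)^T$. Multiplication by $e^{-x}$ replaces $s$ by $s-1$ in the transforms, and the shifted contour can be moved back without crossing a pole. Hence (\ref{int}) solves (\ref{pair}) if
\begin{gather}
Y(s-1)=A(s)Y(s),\label{diff}\\
A(s)=\begin{pmatrix}i\omega+v_0s& s\\ s\,c^2(is)& i\omega+v_0s\end{pmatrix}.
\end{gather}
Note that $\det A(s)=P(is)$ and that $A(0)=i\omega$ is a multiple of the identity.

Following Birkhoff~\cite{bir11}, we specify solutions of (\ref{diff}) by their behavior in a left half-plane. For any $\nu$ that differs from $(n+1)/2$ by an integer, define
\begin{align}
g_\nu(s)&=K^{-s/2}e^{i\pi\nu s}\,\Gamma(-s)^n(-s)^{\delta_\nu},\label{g}\\
w_\nu(s)&=-\sqrt K\,e^{-i\pi\nu}(-s)^{n-1}.
\end{align}
Here $\delta_\nu=(1-n)/2$, except that for $n=2$ we add the purely imaginary term $-v_0e^{i\pi\nu}/\sqrt K$. Appendix~\ref{app:diff} shows that there is a unique meromorphic solution $Y^{(\nu)}$ with
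\begin{equation}\label{asy}
Y^{(\nu)}_1\simeq g_\nu,\qquad Y^{(\nu)}_2\simeq w_\nu g_\nu
\end{equation}
as $|s|\to\infty$ in any half-plane $\mathrm{Re}\,s\le\xi_0$. The relative errors are $O(1/s)$. This solution is analytic far to the left and is continued to the right by $Y(s)=A(s)^{-1}Y(s-1)$. Its poles can therefore lie only at zeros of $\det A$ and at their translates by positive integers.

On a vertical line $s=\xi-iy$, Stirling's formula gives for large $|y|$
\begin{equation}\label{size}
|\Gamma(s)g_\nu(s)|\propto|y|^{-n-(n-1)\xi}\,e^{\pi\nu y-\pi(n+1)|y|/2},
\end{equation}
while
\begin{equation}\label{wsign}
w_\nu\simeq(-1)^{(n+1)/2\mp\nu}\,c(y),\qquad y\to\pm\infty .
\end{equation}
We can thus use the $n+2$ solutions with $|\nu|\le(n+1)/2$, which are linearly independent by (\ref{size}). The ends of $\mathcal C$ are placed on a line with $\xi$ large enough that (\ref{int}) converges together with all the derivatives we need.

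A pole of $Y$ with $\mathrm{Re}\,s<0$ would give a wave that grows as $x\to\infty$. The determinant of $A$ has $n-1$ zeros in that half-plane, counted with multiplicity. Taking them from left to right, we remove all such poles by imposing at most $n-1$ linear conditions. We call
\begin{equation}\label{adm}
Y=\sum_{|\nu|\le(n+1)/2}C_\nu Y^{(\nu)}
\end{equation}
\emph{admissible} if it is analytic for $\mathrm{Re}\,s<0$. The admissible solutions form a space of dimension at least three. On the imaginary axis they have at most simple poles, at $s_j=-ik_j$ for $j=1,4$, and they are analytic at $s=0$.

\section{Three independent solutions of the wave equation}\label{sec:sols}
\subsection{Asymptotic wave components}
Let $Y$ be admissible. For $x\to\infty$ we move the contour in (\ref{int}) to the right. Only the poles on the imaginary axis give contributions that do not decay:
\begin{equation}\label{ext}
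\phi\simeq-\sum_{j=1,4}\Gamma(s_j)\,r_j\,e^{ik_jx},
\end{equation}
where $r_j$ is the residue of $Y_1$ at $s_j$. The corresponding fluxes are
\begin{equation}\label{Jext}
J_j=\frac{\pi|r_j|^2P'(k_j)}{k_j\sinh\pi k_j}.
\end{equation}

For $x\to-\infty$ we move the contour to the left. The poles of $\Gamma(s)$ contribute
\begin{equation}
Y_1(0)-Y_1(-1)e^x+\tfrac12Y_1(-2)e^{2x}+\dots,
\end{equation}
and (\ref{diff}) gives $Y(-1)=i\omega Y(0)$ and
\begin{equation}\label{Ym2}
Y_1(-2)=-(\omega^2+i\omega v_0)Y_1(0)-i\omega Y_2(0).
\end{equation}
Comparison with (\ref{low}) shows that modes 5 and 6 have amplitudes $[Y_1(0)\mp Y_2(0)]/2$. Thus
\begin{gather}
J_{5,6}=\mp\frac\omega2\,|Y_1(0)\mp Y_2(0)|^2,\label{J56}\\
J_5+J_6=\omega\,Y(0)^\dagger\sigma_1Y(0),\label{Jlow}
\end{gather}
where $\sigma_i$ are the Pauli matrices.

The rest of the integral is dominated by points of stationary phase. By (\ref{size}), the integrand decays exponentially at both ends of the contour except for the two terms $\nu=\pm(n+1)/2$. These give modes 2 and 3, respectively. Their fluxes are found in Appendix~\ref{app:flux} to be
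\begin{equation}\label{J23}
J_{2,3}=\pm\lim_{y\to\pm\infty}\left.\frac{Y^\dagger\sigma_1Y}{2\cosh\pi y}\right|_{s=-\frac12-iy}.
\end{equation}
Every admissible $Y$ therefore gives a bounded wave.

\subsection{A periodic function that carries the fluxes}
The matrix $A$ satisfies $A(-s^*)^\dagger\sigma_1=-\sigma_1A(s)$. Together with (\ref{diff}), this shows that the meromorphic function
\begin{equation}
H(s)=Y(-1-s^*)^\dagger\sigma_1Y(s)
\end{equation}
obeys $H(s-1)=-H(s)$. Hence
\begin{equation}
h(k)=\frac{H(-ik)}{i\sinh\pi k}
\end{equation}
has period $i$. We can determine it completely.

In the period strip $-1<\mathrm{Re}\,s\le0$, the only possible poles of $h$ are simple ones at $k=0$, $k_1$ and $k_4$. By (\ref{Jlow}) we have $H(0)=-i(J_5+J_6)$, so the residue at $k=0$ is $-(J_5+J_6)/\pi$. The residue at $k_j$ is $J_j/\pi$, as shown in Appendix~\ref{app:flux}.

By (\ref{asy}), $h$ is bounded at both ends of the strip, and by periodicity it has limits there. On the middle line of the strip,
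\begin{equation}\label{mid}
h(y-i/2)=\left.\frac{Y^\dagger\sigma_1Y}{\cosh\pi y}\right|_{s=-\frac12-iy},
\end{equation}
so (\ref{J23}) gives $h(\infty)=2J_2$ and $h(-\infty)=-2J_3$. Liouville's theorem now yields
\begin{align}
h(k)={}&J_1\coth\pi(k-k_1)+J_4\coth\pi(k-k_4)\nonumber\\
&-(J_5+J_6)\coth\pi k+J_2-J_3 .\label{h}
\end{align}
As a check, the difference $h(\infty)-h(-\infty)$ reproduces the conservation law (\ref{cons}).

The function $h$ cannot vanish identically unless $Y=0$. To see this, let $y\to\infty$ in (\ref{mid}). The term of (\ref{adm}) with the largest $\nu$ dominates, and by (\ref{wsign}) it gives $Y^\dagger\sigma_1Y\simeq\pm2c(y)|Y_1|^2\ne0$. A nonzero admissible solution therefore contains at least one of the six modes. It follows that there are exactly three independent admissible solutions, and that their amplitudes exhaust those of all bounded waves.

\section{Scattering coefficients}\label{sec:scat}
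In the first three parts of this section the upstream fluid is at rest. Then $v_0=0$ and $k_4=-k_1=p$, where $F(p)=\omega$.

\subsection{Scattering of mode 1 incident from the right}\label{sec:one}
We impose $C_{\pm(n+1)/2}=0$, which removes modes 2 and 3. These two conditions leave a nonzero admissible solution $Y$. We show that it contains mode 1 but not mode 4.

For $v_0=0$ the matrix $A$ has a second symmetry: $A(-s)$ is the adjugate of $A(s)$. Writing $\det(U,V)=U_1V_2-U_2V_1$, we have
\begin{equation}\label{adj}
\det\big(U,A(s)V\big)=\det\big(A(-s)U,V\big).
\end{equation}
It follows from (\ref{diff}) that
\begin{equation}
B(s)=\det\big(Y(-1-s),Y(s)\big)
\end{equation}
has period $1$. By its definition $B(-1-s)=-B(s)$, so $B$ is also odd.

In a period strip, $B$ has at most simple poles at $s=\pm ip$. Their residues are equal because $B$ is odd. On the other hand, only terms with $|\nu|\le(n-1)/2$ are present in $Y$, so $Y$ and $B$ decay exponentially as $|\mathrm{Im}\,s|\to\infty$. The residues of the periodic function $B$ must then sum to zero. Both therefore vanish, and by Liouville's theorem
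\begin{equation}\label{B0}
B(s)\equiv0 .
\end{equation}
Direct calculation (Appendix~\ref{app:flux}) gives the residue at $s=ip$ as $-r_1r_4P'(p)/p$. Hence $r_1r_4=0$: modes 1 and 4 cannot both be present.

Nor can both be absent, since then (\ref{cons}) and (\ref{h}) would give $h\equiv0$. Exactly one is present. Call its wave number $k_*=\pm p$ and its flux $J_*$, and note that $J_*$ and $k_*$ have the same sign. By (\ref{cons}) we have $J_5+J_6=J_*$, and (\ref{h}) becomes
\begin{equation}\label{Hstar}
H(-ik)=\frac{iJ_*\sinh\pi k_*}{\sinh\pi(k-k_*)}.
\end{equation}

To find the sign of $J_*$, consider real $s$ between $-1/2$ and $0$. There (\ref{Hstar}) is finite and nonzero, so $Y(s)\neq0$. By (\ref{B0}), $Y(-1-s)$ is then a multiple of $Y(s)$, and so $H(s)$ is a multiple of $Y(s)^\dagger\sigma_1Y(s)$. The latter quantity is real and continuous, and we have just seen that it cannot vanish on this interval. At $s=-1/2$ it equals
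\begin{equation}
H(-1/2)=-J_*\tanh\pi k_*<0 .
\end{equation}
It is therefore negative at $s=0$ as well, and (\ref{Jlow}) gives $J_*<0$. The wave outside the horizon is thus the incoming mode 1, and there is no reflected wave:
\begin{equation}\label{norefl}
S_{4,1}=0 .
\end{equation}

We normalize this solution to $J_1=-1$. The incident wave passes through the horizon, where it is amplified by the creation of some mode 6. Since $J_5+J_6=-1$, we can define a parameter $\chi(\omega)\ge0$ by
\begin{equation}\label{chidef}
J_5=-\cosh^2\chi,\qquad J_6=\sinh^2\chi .
\end{equation}
We will also need the value of $h$ on the middle line:
\begin{equation}\label{h1}
h(y-i/2)=-\frac{\sinh\pi p}{\cosh\pi(y+p)\cosh\pi y}.
\end{equation}

\subsection{Scattering of modes 2 and 3 incident from the left}
The other two solutions are obtained from the first. For $v_0=0$ we have $\sigma_3A(s^*)^*\sigma_3=-A(s)$, so
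\begin{equation}\label{Ypm}
Y^\pm(s)=e^{\pm i\pi s}\sigma_3\,Y(s^*)^*
\end{equation}
also solves (\ref{diff}). In real space we are conjugating $\phi$ and continuing it to $x\mp i\pi$. This resembles the familiar construction of nondispersive Hawking modes by analytic continuation~\cite{unr76,dam76}.

By (\ref{asy}), the map (\ref{Ypm}) sends $Y^{(\nu)}$ to $Y^{(-\nu\pm1)}$, so $Y^\pm$ are admissible. The pole of $Y$ at $s=ip$ becomes a pole at $s=-ip$, and the modulus of its residue is multiplied by $e^{\pm\pi p}$. Thus $Y^\pm$ have
\begin{equation}
J_1=0,\qquad J_4=e^{\pm2\pi p}.
\end{equation}
The factor $\sigma_3$ exchanges the two amplitudes in (\ref{J56}), giving
\begin{equation}
J_5=-\sinh^2\chi,\qquad J_6=\cosh^2\chi .
\end{equation}
Finally, (\ref{mid}) and (\ref{h1}) give
\begin{equation}
h^\pm(y-i/2)=\frac{e^{\pm2\pi y}\sinh\pi p}{\cosh\pi(y-p)\cosh\pi y}.
\end{equation}
Taking $y\to\pm\infty$, we find
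\begin{align}
Y^+:\quad&J_2=e^{2\pi p}-1,\quad J_3=0,\\
Y^-:\quad&J_2=0,\quad J_3=e^{-2\pi p}-1 .
\end{align}

Each of $Y$, $Y^+$ and $Y^-$ contains exactly one incoming mode. The scattering matrix therefore exists at every frequency considered, and the squared moduli of its entries are the ratios of the fluxes just found. Restoring $\lambda=\kappa$, we obtain our main result:
\begin{widetext}
\begin{equation}\label{main}
\begin{pmatrix}
|S_{4,1}|^2&|S_{4,2}|^2&|S_{4,3}|^2\\
|S_{5,1}|^2&|S_{5,2}|^2&|S_{5,3}|^2\\
|S_{6,1}|^2&|S_{6,2}|^2&|S_{6,3}|^2
\end{pmatrix}
=
\begin{pmatrix}
0&1+N&N\\
\cosh^2\chi&N\sinh^2\chi&(1+N)\sinh^2\chi\\
\sinh^2\chi&N\cosh^2\chi&(1+N)\cosh^2\chi
\end{pmatrix},
\qquad
N=\frac{1}{e^{2\pi p/\kappa}-1},\quad F(p)=\omega .
\end{equation}
\end{widetext}

If the incoming modes are in their ground state, the mean number of quanta in an outgoing mode is the sum of $|S_{i,j}|^2$ over the incoming modes of opposite norm~\cite{rob12}. Mode 4 thus contains $N$ quanta, mode 5 contains $(1+N)\sinh^2\chi$, and mode 6 contains the sum of the two.

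The radiation that escapes has no greybody factor, and its frequency-dependent temperature is
\begin{equation}\label{temp}
T(\omega)=\frac{\kappa}{2\pi}\,c(p).
\end{equation}
At low frequency this tends to Hawking's value, however strong the dispersion. The approximate contour formula of~\cite{leo12}, which neglects the left-movers, gives the same temperature when it is applied to this flow. Equation (\ref{main}) shows that here it is exact for the full equation.

\subsection{Fourth-order dispersion}
For $c^2=1+k^2/k_c^2$ the solution of section~\ref{sec:one} can be written in terms of known functions. Put
\begin{equation}
a=ip,\qquad b=\sqrt{p^2+k_c^2},
\end{equation}
so that $\det A=(s^2-a^2)(s^2-b^2)/k_c^2$ and $ab=i\omega k_c$. The first row of (\ref{diff}) gives $Y_2(s)=[Y_1(s-1)-i\omega Y_1(s)]/s$. The second row then becomes
\begin{align}
s\det A(s+1)\,Y_1(s+1)&+(s+1)Y_1(s-1)\nonumber\\
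&=i\omega(2s+1)Y_1(s).
\end{align}
With the substitution
\begin{equation}\label{Y1}
Y_1(s)=k_c^s\,\Gamma(a-s)\Gamma(b-s)X(s)
\end{equation}
this reads
\begin{align}
&s(s+1+a)(s+1+b)X(s+1)\nonumber\\
&\ +(s+1)(s-a)(s-b)X(s-1)=ab(2s+1)X(s).\label{rec}
\end{align}

Now the function ${}_2F_1(a-s,a+s+1;a+b+1;z)$ satisfies (\ref{rec}) with $ab$ replaced on the right by $ab+(1-2z)s(s+1)$. This is the recurrence of the Jacobi polynomials of degree $s-a$ (\cite{dlmf}, \S18.9). It holds for complex degree because each power of $z$ gives a polynomial identity in $s$. We may therefore take
\begin{equation}\label{X}
X(s)={}_2F_1\!\left(a-s,a+s+1;a+b+1;\tfrac12\right).
\end{equation}
This function is entire and obeys $X(-1-s)=X(s)$, which ensures that $Y_2$ is regular at $s=0$.

A standard Bessel integral (\cite{dlmf}, Eq.~10.43.26) and Pfaff's transformation give, for $\mathrm{Re}\,s<0$,
\begin{equation}\label{mellin}
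Y_1(s)\propto(2k_c)^s\int_0^\infty\frac{d\tau}{\tau^{2s+1}}\,J_{b+a}(\tau)K_{b-a}(\tau),
\end{equation}
where $J_\mu$ and $K_\mu$ denote Bessel functions. Hence $Y_1$ is bounded on vertical lines in the left half-plane. The integrand of (\ref{int}) then decays exponentially, and modes 2 and 3 are absent. Since (\ref{Y1}) has no pole at $s=-ip$, mode 4 is absent too. This identifies the solution and confirms (\ref{norefl}) independently for $n=2$.

Inserting (\ref{mellin}) in (\ref{int}) gives the wave in real space:
\begin{equation}\label{bessel}
\phi(x)\propto\int_0^\infty\frac{d\tau}{\tau}\,J_{b+ip}(\tau)K_{b-ip}(\tau)\exp\left(-\frac{\tau^2e^x}{2k_c}\right),
\end{equation}
with the lower limit defined by $p\to p-i0$. The other two waves follow from (\ref{Ypm}).

To find $\chi$ we need $\rho=Y_2(0)/Y_1(0)$. From (\ref{Ym2}), (\ref{J56}) and $X(-2)=X(1)$ we obtain
\begin{gather}
\tanh\chi=\left|\frac{1+\rho}{1-\rho}\right|,\nonumber\\
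\rho=i\omega-\frac{(1+a)(1+b)}{k_c}\,
\frac{{}_2F_1(a-1,a+2;a+b+1;\frac12)}{{}_2F_1(a,a+1;a+b+1;\frac12)}.\label{chi}
\end{gather}
Here $\omega$, $p$ and $k_c$ are in units of $\kappa$. Equations (\ref{main}) and (\ref{chi}) give all nine probabilities in closed form.

For weak dispersion, at fixed $\omega$, the ratio of hypergeometric functions in (\ref{chi}) is $1-(a+b+1)^{-1}-a/(2b^2)+O(b^{-3})$. This gives $\rho=-1-i\omega/(2k_c^2)+O(k_c^{-3})$, and with units restored
\begin{equation}\label{weak}
\sinh^2\chi\simeq\frac{\omega^2\kappa^2}{16k_c^4}.
\end{equation}
Left- and right-movers therefore do mix, even though no wave is reflected.

In contrast to the linear flow, the emitted spectrum falls to zero at high frequency. Using $\omega\,d\omega=(p+2p^3/k_c^2)\,dp$, we find the exact emitted power
\begin{equation}
\int_0^\infty\frac{d\omega}{2\pi}\,\omega N=\frac{\kappa^2}{48\pi}\left(1+\frac{\kappa^2}{5k_c^2}\right).
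\end{equation}

\subsection{Moving upstream fluid}
For $v_0\ne0$ the symmetry (\ref{adj}) is lost, but (\ref{h}) still holds. Take any frequency at which the scattering matrix exists, and consider the solution whose only outgoing wave is mode 4, with $J_4=1$. Since $S^{-1}=\eta S^\dagger\eta$, its incoming fluxes are
\begin{equation}
J_1=-|S_{4,1}|^2,\quad J_2=|S_{4,2}|^2,\quad J_3=-|S_{4,3}|^2 .
\end{equation}
Modes 5 and 6 are absent, so $Y(0)=0$ and hence $Y(-1)=0$. Both factors in $H(s)$ then vanish at $s=0$. Thus $H$ has at least a double zero there and $h(0)=0$. By (\ref{h}),
\begin{equation}\label{coth}
\sum_{j}J_j\coth\pi k_j=J_2-J_3,
\end{equation}
where the sum runs over the real roots of $P$. Eliminating $J_2$ with (\ref{cons}) and restoring $\lambda$, we obtain
\begin{equation}\label{sumrule}
|S_{4,3}|^2=\frac{1}{e^{2\pi k_4/\lambda}-1}+\frac{|S_{4,1}|^2}{1-e^{-2\pi|k_1|/\lambda}}.
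\end{equation}
In all the flows (\ref{flow}), a classical reflection probability thus determines the quantum spectrum. The first term is a lower bound on the emission, attained exactly when there is no reflection.

The derivation of (\ref{coth}) is unchanged when $P$ has more real roots, and this allows a check against the linear flow. The profile $v_0(1-e^{-\lambda x})$ tends to $\alpha x$ when $v_0\to\infty$ with $\lambda v_0=\alpha$. Formally taking this limit in (\ref{coth}), we find in the mode labels of~\cite{phi16}
\begin{equation}
|S_{2,2}|^2+|S_{3,2}|^2-|S_{1,2}|^2-|S_{4,2}|^2=\coth\frac{\pi\omega}{\alpha}.
\end{equation}
The coefficients given there satisfy this identity.

\section{Concluding remarks}
The exponential flow gives an exact solution of (\ref{wave}) with one horizon, a uniform outer region, and dispersion of any polynomial degree and strength. As in the linear flow, each scattering probability is a product of a Planck-type factor and a factor that describes the mixing of left- and right-movers. The Planck factor now depends on the wave number instead of the frequency, and the mixing affects only the waves that stay behind the horizon.

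The absence of reflection rests on (\ref{adj}). In real space this symmetry combines two facts: the shift $x\to x+i\pi/\kappa$ reverses the flow, and reversing the flow transposes the monochromatic wave operator. Neither fact depends on the coefficients in the dispersion relation.

The solution has limits. As in the linear profile, the flow speed is unbounded, and we have not estimated the effect of levelling it off deep inside the horizon. Non-polynomial dispersion is not covered, nor does (\ref{main}) apply at frequencies with several outgoing waves in the outer region. For $n>2$, the parameter $\chi$ is determined by the convergent product in Appendix~\ref{app:diff} and $n-1$ linear conditions, but we give no closed form for it. We also have no closed form for the reflection probability in (\ref{sumrule}) when $v_0\neq0$.

\appendix
\section{Asymptotics of the difference equation}\label{app:diff}
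We construct the solution (\ref{asy}). Fix $\nu$ and write $w=w_\nu$, so that $c^2(is)=w^2[1+O(s^{-2})]$. Put
\begin{equation}
Y(s)=\begin{pmatrix}1&1\\ w&-w\end{pmatrix}\left(1-\frac{n-1}{4s}\,\sigma_1\right)Z(s).
\end{equation}
The first matrix diagonalizes $A$ up to relative order $s^{-2}$. Its change between $s$ and $s-1$ produces the factor $1+(n-1)(1-\sigma_1)/(2s)+O(s^{-2})$. The second matrix removes the off-diagonal part of this factor. Equation (\ref{diff}) becomes
\begin{equation}
Z(s-1)=sw\left[\left(1+\frac{n-1}{2s}\right)\sigma_3+\frac{v_0}{w}+O(s^{-2})\right]Z(s).
\end{equation}
To this order the two diagonal entries equal $g_\nu(s-1)/g_\nu(s)$ and $g_{\nu-1}(s-1)/g_{\nu-1}(s)$, as one checks from (\ref{g}). Setting $Z=g_\nu\hat Z$, we therefore have
\begin{equation}
\hat Z(s)=[D(s)+E(s)]\,\hat Z(s-1),
\end{equation}
where $E(s)=O(s^{-2})$ and
\begin{equation}
D(s)=\mathrm{diag}\left(1,\frac{d(s)}{d(s-1)}\right),\qquad d=\frac{g_{\nu-1}}{g_\nu}.
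\end{equation}

The function $d(s)$ is $e^{-i\pi s}$ times an imaginary power of $-s$. Its modulus varies by a bounded factor along any horizontal line, so all products of consecutive matrices $D$ are uniformly bounded. For $\mathrm{Re}\,s\le\xi_0$ and large $|s|$ we also have $\sum_{j\ge0}\|E(s-j)\|=O(1/|s|)$. Hence the products of consecutive matrices $D+E$ are uniformly bounded as well, and
\begin{equation}
\hat Z(s)=\lim_{m\to\infty}(D+E)(s)\cdots(D+E)(s-m)\begin{pmatrix}1\\0\end{pmatrix}
\end{equation}
converges uniformly, because successive terms differ by $O(\|E(s-m)\|)$. The limit is analytic, solves the equation, and equals $(1,0)^T+O(1/s)$. This proves (\ref{asy}). Since the products are bounded, any solution that tends to $(1,0)^T$ as $\mathrm{Re}\,s\to-\infty$ equals this limit, which proves uniqueness.

\section{Fluxes and residues}\label{app:flux}
\subsection{Modes outside the horizon}
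Let $e(s)=(1,-(i\omega+v_0s)/s)^T$, which is real for imaginary $s$. Then $Ae=(0,-P(is)/s)^T$, so $e(s_j)$ spans the kernel of $A(s_j)$. The matrix $\sigma_1A$ is symmetric. Differentiating $e^T\sigma_1Ae=-P(is)/s$ at $s_j$ therefore gives
\begin{equation}\label{eAe}
e(s_j)^T\sigma_1A'(s_j)\,e(s_j)=P'(k_j)/k_j .
\end{equation}
As $Y(s-1)$ is analytic at $s_j$, the Laurent expansion of $Y$ there has the form
\begin{equation}
Y(s)=\frac{r_je(s_j)}{s-s_j}+W_j+\dots,
\end{equation}
and (\ref{diff}) gives
\begin{equation}\label{laurent}
Y(s_j-1)=r_jA'(s_j)e(s_j)+A(s_j)W_j .
\end{equation}

The residue of $H$ at $s_j$ is $r_jY(s_j-1)^\dagger\sigma_1e(s_j)$. On the imaginary axis $\sigma_1A$ is anti-Hermitian and $\sigma_1A'$ is Hermitian. The term in $W_j$ thus drops out, and (\ref{eAe}) leaves $|r_j|^2P'(k_j)/k_j$. By (\ref{Jext}) this equals $J_j\sinh(\pi k_j)/\pi$, so $h$ has residue $J_j/\pi$ at $k=k_j$.

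For $v_0=0$ we have $s_1=-s_4=ip$. The residue of $B$ at $s_1$ is $r_1\det(Y(s_4-1),e(s_1))$. We insert (\ref{laurent}), and the term in $W_4$ drops out by (\ref{adj}). For any vector $U$ we have $\det(U,e(s_1))=-e(s_4)^T\sigma_1U$. Equation (\ref{eAe}) then gives the residue $-r_1r_4P'(p)/p$ used in section~\ref{sec:one}.

\subsection{High-$k$ modes}
On the line $s=-1/2-iy$, write $f(y)=\Gamma(s)Y_1(s)$. The integral (\ref{int}) along this line is
\begin{equation}
\frac{e^{x/2}}{2\pi}\int dy\,f(y)\,e^{iyx}.
\end{equation}
As $y\to\pm\infty$, only the term $\nu=\pm(n+1)/2$ is not exponentially small. For this term Stirling's formula gives $d(\arg f)/dy\simeq\ln c(y)$. The phase is stationary where $c(y)=e^{-x}$, which is the dispersion relation of modes 2 and 3, and its second derivative is $c'/c$. The stationary-phase contribution has
\begin{equation}
|\phi|^2\simeq\frac{e^x|f|^2}{2\pi|c'/c|}=\frac{|f|^2}{2\pi|c'|}.
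\end{equation}

With $v\simeq-c(y)$, the flux (\ref{flux}) is $2y^2cc'|\phi|^2$ to leading order. Using $|\Gamma(-\frac12-iy)|^2=\pi/[(y^2+\frac14)\cosh\pi y]$, we obtain
\begin{equation}
J_{2,3}=\pm\lim_{y\to\pm\infty}\frac{c(y)\,|Y_1|^2}{\cosh\pi y}.
\end{equation}
By (\ref{wsign}), $Y_2\simeq c(y)Y_1$ for the terms that contribute, so this is (\ref{J23}). The relative corrections to the stationary-phase formula vanish as $x\to-\infty$, and the limit is therefore exact.

\end{document}
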